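\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\mS}{\mu\mathrm{Supp}\,}

\begin{document}

\title[Oceanic waves around a macroscopic flow]{On oceanic waves around a macroscopic flow: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rotating shallow water equations linearized around a compactly supported current. A theorem of Gallagher, Paul and Saint-Raymond splits a microlocalized solution into a Poincar\'e part, which leaves every compact set, and a Rossby part, which stays in a bounded range of latitudes. Both parts avoid the crossing of the eigenvalues. We give a short proof based on one energy estimate, which applies to both kinds of waves. It needs no unitary diagonalization, no Egorov theorem and no Mourre theory.

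One assertion has to be corrected. We prove the bound on the latitude on bounded time intervals, for all times on each energy level, and for all times when the Rossby Hamiltonian does not vanish on the data. Two examples show that the bound is not uniform in time in general.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the main theorem of Gallagher, Paul and Saint-Raymond~\cite{GPS}. We first describe their model, their result and their method, and then the two places where the argument needs repair. Our own results are stated in Section~\ref{results}.

\subsection{The model}
Let $x_1\in\R$ be the longitude and $x_2\in\R$ the latitude. The unknown $v=(v_0,v_1,v_2)$ consists of the fluctuations $v_0$ of the height and $u=(v_1,v_2)$ of the velocity around a stationary current $\bar u$. With $u^\perp=(-v_2,v_1)$ and $\e>0$ small, it solves
\begin{equation}\label{syst}
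\begin{aligned}
\partial_t v_0+\bar u\cdot\nabla v_0+\e^{-1}\nabla\cdot u&=0,\\
\partial_t u+\bar u\cdot\nabla u+u\cdot\nabla\bar u+\e^{-1}\nabla v_0+\e^{-2}b(x_2)u^\perp&=0.
\end{aligned}
\end{equation}
Our hypotheses are those of~\cite{GPS}. The current $\bar u$ is smooth, divergence free and compactly supported. The Coriolis parameter $b$ is smooth, the critical points of $b^2$ are nondegenerate, and
\begin{equation}\label{hypb}
|b^{(k)}|\le C_k(1+b^2)^{1/2}\quad(k\ge0),\qquad \lim_{|x_2|\to\infty}b^2(x_2)=\infty .
\end{equation}
In particular $b$ has finitely many zeros, all simple. On the phase space $\R^4$ we set
\begin{equation}\label{deftau}
\rho=\sqrt{|\xi|^2+b^2(x_2)},\qquad \tau=\bar u(x)\cdot\xi-\frac{b'(x_2)\,\xi_1}{\rho^2}.
\end{equation}
The function $\tau$ is the Rossby Hamiltonian. (In~\cite{GPS} its second term has the opposite sign. This amounts to changing $b$ into $-b$, which preserves the hypotheses.)

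\subsection{Methods and results in~\cite{GPS}}
For data microlocalized in a compact subset of $\{\xi_1\ne0\}$, Theorem~1 of~\cite{GPS} asserts that $v=v^R+v^P$, where
\begin{itemize}
\item[(A)] the microsupports of $v^R(t)$ and $v^P(t)$ never meet $\{\rho=0\}$;
\item[(B)] $\|v^P(t)\|_{L^2(\Omega)}=O(\e^\infty)$ for every $t>0$ and every compact set $\Omega$;
\item[(C)] $x_2$ is bounded on the microsupport of $v^R(t)$, uniformly in time.
\end{itemize}
This extends the work~\cite{CGPS} on shear flows. The only proof we know is that of~\cite{GPS}, which is summarized in~\cite{Paul}. The system is first diagonalized by a unitary normal form, and $\tau$ is computed from a general formula for subprincipal symbols. The Poincar\'e waves are then handled in four steps: a spectral argument, semiclassical propagation until they leave the current, Mourre theory for the equation without current, and a comparison of the two equations. Finally the Rossby waves are followed along the rays of~$\tau$.

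\subsection{Limitations of the arguments of~\cite{GPS}}
Assertion (A) is true. However, the proof of~\cite[Proposition~5.1]{GPS} uses a lower bound on $|\tau|$ near $\{\rho=0\}$ which cannot hold, since $\tau=0$ wherever $\xi=0$. We give another argument.

Assertion (C), which~\cite{Paul} restates with a single bounded set for all $t>0$, \emph{is false in general}. The argument of~\cite[Proposition~5.2]{GPS} treats one level set of $\tau$ at a time, and the resulting bounds may blow up as $\tau\to0$. We shall therefore prove (A) and (B) in full, prove a corrected form of~(C), and show that a correction cannot be avoided.

\section{Main results and strategy of the proof}\label{results}

\subsection{The setting}\label{setting}
We write $\Op$ for the semiclassical Weyl quantization, so that $\Op(\xi_j)=-i\e\partial_j$, and $\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$. The system~\eqref{syst} reads $i\e^2\partial_tv=Pv$, where $P$ is the differential operator with symbol
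\[
a=a_0+\e(\bar u\cdot\xi)I+\e^2a_2(x),\qquad
a_0=\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&0&ib\\ \xi_2&-ib&0\end{pmatrix},
\]
and $a_2$ is linear in $\nabla\bar u$. Up to a bounded term of norm $O(\e^2)$, the operator $P$ is symmetric and of first order, with bounded speed of propagation. Such an operator is essentially self-adjoint on $C_c^\infty$ (see~\cite{Ch}), so
\begin{equation}\label{energy}
\|v(t)\|\le e^{C|t|}\|v(0)\|,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. From now on $\e$ is small, and all estimates in $\e$ are uniform for $t$ in bounded intervals.

Let $S$ be the class of symbols, possibly depending on $\e$ and $t$, which are uniformly bounded together with each of their derivatives in $(x,\xi)$. Apart from~\eqref{energy} we only use the basic symbolic calculus~\cite[Chapter~4]{Z}:
\begin{itemize}
\item If $f\in S$, then $\Op(f)$ is uniformly bounded on $L^2$, with adjoint $\Op(f^*)$.
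\item If $f,g\in S$, then $\Op(f)\Op(g)=\Op(f\#g)$, with $f\#g\sim\sum\e^kB_k(f,g)$ in~$S$. The $B_k$ are bilinear differential operators with constant coefficients, $B_0=fg$ and $B_1=\{f,g\}/2i$. For scalar symbols, $B_k(g,f)=(-1)^kB_k(f,g)$.
\item A series $\sum\e^kf_k$ with coefficients in $S$ has an asymptotic sum in $S$ (Borel's lemma).
\end{itemize}
In particular, for scalar $f,g\in S$,
\begin{equation}\label{weyl}
f\#g-g\#f\in-i\e\{f,g\}+\e^3S,\qquad f\#g+g\#f\in2fg+\e^2S .
\end{equation}

Let $\varphi=\varphi_\e$ be bounded in $L^2$. A point $z$ lies outside its microsupport $\mS\varphi$ if $\Op(\chi)\varphi=O(\e^\infty)$ for some $\chi\in C_c^\infty$ with $\chi(z)=1$. We call $\varphi$ \emph{microlocalized} in a compact set $\cK$ if $\Op(1-\chi)\varphi=O(\e^\infty)$ whenever $\chi\in C_c^\infty$ equals $1$ near $\cK$. By a partition of unity, $\varphi$ is then microlocalized in $\mS\varphi$.

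A \emph{formal symbol} is a series $f=\sum\e^kf_k$ whose coefficients are smooth on some open set. Since the $B_k$ are local, $\#$ is an associative product on formal symbols, and $f$ is invertible as soon as $f_0$ is. If $\varphi$ is microlocalized in a compact subset of the open set, then $\Op(f)\varphi$ is defined modulo $O(\e^\infty)$ by cutting off and summing the series.

\begin{Rem}\rm
The definition of microlocalization recalled in~\cite{GPS} only mentions the microsupport. It must also be understood to exclude mass at infinity, as ours does. Indeed, take $b=x_2$, $\bar u=0$ and $0\ne f\in C_c^\infty(\R)$. The Kelvin wave $\e^{-1/4}e^{-x_2^2/2\e}f(x_1+(1-t)/\e)\,(1,1,0)$ has empty microsupport at $t=0$, and its microsupport meets $\{\rho=0\}$ at $t=1$.
\end{Rem}

\subsection{Statement of the results and organization of the paper}
We denote by $\Phi_t$ the Hamiltonian flow of $\tau$ on $\{\rho>0\}$, and we call its trajectories \emph{rays}. We shall see that this flow is complete.

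\begin{Thm}\label{main}
Let $v$ solve~\eqref{syst}, with $v(0)$ microlocalized in a compact set $\CC\subset\{\xi_1\neq0\}$. Then $v=v^R+v^P$, where $v^R$ and $v^P$ solve~\eqref{syst}, and $v^R(0)$ is the image of $v(0)$ under a pseudodifferential operator whose principal symbol near $\CC$ is the orthogonal projector onto $\ker a_0$. There is a constant $C$ such that the following holds for all $t\ge0$.
\begin{enumerate}
\item One has $\rho\ge1/C$ on $\mS v^R(t)$, and $|\xi_1|\ge1/C$ on $\mS v^P(t)$.
\item The $L^2$ norm of $v^P(t)$ on $\{|x_1|\le t/(C\e)-C\}$ is $O(\e^\infty)$.
\item The field $v^R(t)$ is microlocalized in $\mS v^R(t)=\Phi_t(\mS v^R(0))$, and on this set
\begin{equation}\label{latitude}
|x_2|\le C+t|\tau|,\qquad \tau^2|b(x_2)|\le C .
\end{equation}
\end{enumerate}
In particular {\rm(A)} and {\rm(B)} hold. Assertion {\rm(C)} holds on every bounded time interval, it holds for all times on each level set of $\tau$, and it holds as stated if $\tau$ does not vanish on~$\CC$.
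\end{Thm}

The last sentence follows from~\eqref{latitude}, because $\tau$ is constant along rays and $|b|\to\infty$ at infinity.

\begin{Thm}\label{counter}
Assume either that $b=1+x_2^2$ and $\bar u=0$, or that $b=x_2$ and $\bar u$ is the current defined in Section~\ref{escape}. Then there is a solution $v$, with $v(0)$ microlocalized in a compact subset of $\{\xi_1\ne0\}$, such that $x_2$ is unbounded on $\bigcup_{t>0}\mS v(t)$.
\end{Thm}

Both examples satisfy all the hypotheses of~\cite{GPS}. As (B) forces $\mS v^R(t)=\mS v(t)$ for $t>0$, no splitting of these solutions can satisfy both (B) and~(C).

\subsubsection{The scalar reduction}
In Section~\ref{scalar} we construct one formal eigenvector at a time, with no normalization. This is the classical recursion of multicomponent WKB theory (see~\cite{LF,EW}), and the idea of reducing~\eqref{syst} to scalar equations comes from~\cite{CGPS,GPS}. The Hamiltonian $\tau$ is read off from the potential vorticity equation, as is customary in geophysics~\cite{Pe}.

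\subsubsection{One estimate for both time scales}
Poincar\'e waves must be followed for semiclassical times of order $1/\e$. Proposition~\ref{barrier} does this by H\"ormander's positive commutator argument with nested cutoffs~\cite{Ho}, using time-dependent observables as in~\cite{HSS}. It reaches such times because the remainders in~\eqref{weyl} are one order smaller than in other quantizations, a well-known fact used for instance in~\cite{BR}.

The main simplification is in Section~\ref{poincare}. A single explicit function controls the energy, the sign of $\xi_1$ and the position of a Poincar\'e wave, in the presence of the current. It replaces the four steps listed above. As in~\cite{GPS}, the underlying mechanism is that the zonal group velocity has a sign.

\subsubsection{The Rossby rays}
The same proposition reduces the Rossby waves to their rays, which are studied in Section~\ref{rossby}. A ray close to $\{\rho=0\}$ crosses the current so fast that $\rho$ changes only by a bounded factor. The bounds~\eqref{latitude} are a quantitative form of the energy argument of~\cite{GPS}. Theorem~\ref{counter} is proved last, and is not needed for Theorem~\ref{main}.

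\section{Reduction to scalar equations}\label{scalar}

\subsection{The formal eigenvectors}
The matrix $a_0$ has the following simple eigenvalues $\lambda_0$ and unit eigenvectors $m_0$:
\[
\begin{aligned}
\lambda_0&=0,& m_0&=\frac n\rho,\quad n=(b,-i\xi_2,i\xi_1)^T,&&\text{on }\{\rho>0\},\\
\lambda_0&=\pm\rho,& m_0&=\frac{(|\xi|^2,\ \lambda_0\xi_1+ib\xi_2,\ \lambda_0\xi_2-ib\xi_1)^T}{\sqrt2\,\rho\,|\xi|},&&\text{on }\{\xi\ne0\}.
\end{aligned}
\]

\begin{Lem}\label{modes}
Each pair $(\lambda_0,m_0)$ extends, on the same open set, to a scalar formal symbol $\lambda=\sum\e^k\lambda_k$ and a column $m=\sum\e^km_k$ such that
\begin{equation}\label{eigen}
a\#m=m\#\lambda .
\end{equation}
The coefficients do not depend on $x_1$ for large $|x_1|$. The function $\lambda_1$ is real, and $\lambda_1-\bar u\cdot\xi$ does not depend on $x_1$. If $\lambda_0=0$, then $\lambda_1=\tau$.
\end{Lem}

\begin{proof}
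At order $\e^k$, $k\ge1$, equation~\eqref{eigen} reads
\[
(a_0-\lambda_0)m_k=\lambda_km_0-f_k,
\]
where $f_k$ is a differential expression in $a$ and in the previous coefficients. Take $\lambda_k=m_0^*f_k$. The right-hand side then lies in $m_0^\perp$, where $a_0-\lambda_0$ is invertible, and this determines a smooth $m_k\in m_0^\perp$. The recursion is local, $x_1$ enters it only through $\bar u$, and $f_1-(\bar u\cdot\xi)m_0$ does not involve $\bar u$. This gives the statements about~$x_1$.

Write $m^*\#m=1+\e\mu+O(\e^2)$, with $\mu$ real. By~\eqref{eigen},
\[
m^*\#a\#m=\lambda_0+\e(\lambda_1+\mu\lambda_0)+O(\e^2).
\]
The left-hand side is real modulo $\e^2$, because $a$ is Hermitian modulo $\e^2$. Hence $\lambda_1$ is real.

Finally, $b\#\xi_2-\xi_2\#b=i\e b'$ gives the potential vorticity identity
\[
n^*\#a_0=i\e b'\,(0,0,1).
\]
If $\lambda_0=0$, multiply~\eqref{eigen} on the left by $n^*$. The terms of order $\e$ give $-b'\xi_1/\rho+(\bar u\cdot\xi)\rho=\rho\lambda_1$, that is, $\lambda_1=\tau$.
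\end{proof}

\subsection{The localization estimate}
Fix $T>0$ and one of the three pairs $(\lambda,m)$. Let $\kappa(x_2,\xi)$ be a real function in $C_c^\infty(\R^3)$, supported where the pair is defined. By Lemma~\ref{modes}, the coefficients of $\kappa\lambda$ and $\kappa m$ belong to $S$. Let $\tilde\lambda$ and $\tilde m$ be Borel sums of these series, supported in the support of $\kappa$. Let $\zeta(x_2)\in C_c^\infty(\R)$ equal $1$ near that support, and set
\[
\Lambda=\Op(\tilde\lambda),\qquad M=\zeta\Op(\tilde m),\qquad p=\kappa(\lambda_0+\e\lambda_1).
\]
Thus $p$ is real and $\tilde\lambda\in p+\e^2S$.

\begin{Def}\rm
A \emph{barrier} is a smooth real function $G$ on $[0,T]\times\R^4$, possibly depending on $\e$, with the following properties on the set $\{G<1\}$:
\begin{itemize}
\item[(i)] $\kappa=1$, and each derivative of $G$ in $(x,\xi)$ of order at least one is uniformly bounded;
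\item[(ii)] $\e\partial_tG+\{p,G\}=-r^2$, where $r$ is real, smooth, and uniformly bounded together with each of its derivatives in $(x,\xi)$.
\end{itemize}
A symbol in $S$ is \emph{exterior} if it is supported in $\{G\ge\delta\}$ for some $\delta>0$ independent of $\e$ and $t$.
\end{Def}

\begin{Prop}\label{barrier}
Let $G$ be a barrier, and let $\varphi_0$ be microlocalized in a compact set on which $G(0,\cdot)\le0$. Set $\varphi(t)=\exp(-it\Lambda/\e^2)\varphi_0$, and let $w$ solve~\eqref{syst} with $w(0)=\Op(m)\varphi_0$. Then on $[0,T]$, for every exterior symbol $c$,
\[
\Op(c)\varphi=O(\e^\infty),\qquad w=M\varphi+O(\e^\infty),\qquad \Op(c)w=O(\e^\infty).
\]
\end{Prop}

\begin{proof}
We prove by induction on $N$ that
\begin{equation}\label{induction}
\langle\Op(c)\varphi,\varphi\rangle=O(\e^N)\quad\text{for every exterior }c.
\end{equation}
Since $\Lambda-\Lambda^*=O(\e^2)$, the function $\varphi$ is bounded in $L^2$, and this is the case $N=0$.

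Assume~\eqref{induction}, and let $c$ be supported in $\{G\ge3\delta\}$, with $0<3\delta<1$. Let $\theta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$, such that $\sqrt{\theta\theta'}$ is smooth. For instance, take $1/\theta(y)=1+\exp(\frac1{y-\delta}-\frac1{2\delta-y})$ on $(\delta,2\delta)$. The symbols
\[
q=\theta(G),\qquad q_1=\e\partial_tq+\{p,q\}=-\theta'(G)r^2,\qquad s=\sqrt{2\theta\theta'}(G)\,r
\]
are real and exterior, and $2qq_1=-s^2$. With $Q=\Op(q)$, the equation for $\varphi$ gives
\[
\frac d{dt}\|Q\varphi\|^2\le C\|Q\varphi\|^2+2\operatorname{Re}\big\langle(\partial_tQ+i\e^{-2}[\Lambda,Q])\varphi,Q\varphi\big\rangle .
\]
By~\eqref{weyl}, there are $c_1,c_2\in S$ such that
\[
\begin{aligned}
\partial_tQ+i\e^{-2}[\Lambda,Q]&=\e^{-1}\Op(q_1)+\e\Op(c_1),\\
Q\Op(q_1)+\Op(q_1)Q&=-\Op(s)^2+\e^2\Op(c_2).
\end{aligned}
\]
All the terms in the expansions of $q\#c_1$ and $c_2$ are supported in $\{G\ge\delta\}$. Modulo $O(\e^\infty)$ these two symbols therefore equal their products with $\theta(2G)$, which are exterior. The induction hypothesis then yields
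\[
\frac d{dt}\|Q\varphi\|^2\le C\|Q\varphi\|^2-\e^{-1}\|\Op(s)\varphi\|^2+O(\e^{N+1}).
\]
By (i), $q(0,\cdot)$ vanishes on a fixed neighborhood of the compact set in which $\varphi_0$ is microlocalized, so $Q\varphi=O(\e^\infty)$ at $t=0$. Gronwall's lemma gives $\|Q\varphi\|^2=O(\e^{N+1})$. As $\Op(c)=Q\Op(c)Q+O(\e^\infty)$, the induction is complete. Applying~\eqref{induction} to $\bar c\#c$, we get $\Op(c)\varphi=O(\e^\infty)$.

We now return to the system. The differential operator $P\zeta$ has coefficients bounded with all their derivatives, and $\tilde m$ has bounded support in $\xi$. Hence $PM-M\Lambda$ has a symbol in $S$. By~\eqref{eigen} its expansion vanishes on $\{G<1\}$, so this symbol is exterior modulo $O(\e^\infty)$. Therefore
\[
(i\e^2\partial_t-P)M\varphi=(M\Lambda-PM)\varphi=O(\e^\infty).
\]
Duhamel's formula and~\eqref{energy} give $w=M\varphi+O(\e^\infty)$. The last claim follows, because the symbol of $\Op(c)M$ is also exterior modulo $O(\e^\infty)$.
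\end{proof}

\subsection{The Rossby--Poincar\'e splitting}\label{splitting}
Let $m^R$, $m^+$, $m^-$ be the columns given by Lemma~\ref{modes} for $\lambda_0=0$, $\rho$, $-\rho$. Near $\CC$ they form a matrix whose leading term is unitary, so this matrix has an inverse for $\#$. Applying the inverse to $v(0)$, we obtain scalar functions $\varphi_0^R$ and $\varphi_0^\pm$, microlocalized in $\CC$, such that
\[
v(0)=\Op(m^R)\varphi_0^R+\Op(m^+)\varphi_0^++\Op(m^-)\varphi_0^-+O(\e^\infty).
\]
We define $v^R$ as the solution with data $\Op(m^R)\varphi_0^R$, and we set $v^P=v-v^R$. Near $\CC$, the map $v(0)\mapsto v^R(0)$ has principal symbol $nn^*/\rho^2$, which is the projector onto $\ker a_0$.

\section{Study of the Poincar\'e component}\label{poincare}

We split $\varphi_0^\pm$ according to the sign $\sigma$ of $\xi_1$. Modulo $O(\e^\infty)$, this writes $v^P$ as a sum of four solutions of the kind considered in the next proposition. Point~(2) of Theorem~\ref{main} and the second half of Point~(1) follow from it. Fix $L$ such that
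\[
\rho^2+4+e^{|x_1|}\le L|\xi_1|\quad\text{on }\CC .
\]

\begin{Prop}
Let $\lambda_0=\pm\rho$, $\sigma\in\{-1,1\}$ and $\nu=\pm\sigma$. Let $\varphi_0$ be microlocalized in $\CC\cap\{\sigma\xi_1>0\}$, and let $w$ solve~\eqref{syst} with $w(0)=\Op(m^\pm)\varphi_0$. Then for $t\ge0$, the microsupport of $w(t)$ lies in $\{\sigma\xi_1\ge1/L\}$, and the $L^2$ norm of $w(t)$ on $\{\nu x_1\le t/(L\e)-L\}$ is $O(\e^\infty)$.
\end{Prop}

\begin{proof}
On the set $\mathcal B=\{(x_2,\xi):\rho^2+1\le L\sigma\xi_1\}$ we have
\[
1/L\le\sigma\xi_1\le\rho\le L,\qquad |\xi_1|/\rho\ge2/L .
\]
So $\mathcal B$ is compact, and we can choose $\kappa$ equal to $1$ near $\mathcal B$ and supported in $\{\xi_1\ne0\}$. We claim that
\[
G=(\lambda_0+\e\kappa\lambda_1)^2+3+W-L\sigma\xi_1,\qquad W=\exp\Big(\frac t{L\e}-\nu x_1\Big),
\]
is a barrier. Its first term is smooth and equals $\rho^2+O(\e)$, uniformly on $\R^4$. Hence $G(0,\cdot)\le0$ on $\CC\cap\{\sigma\xi_1>0\}$, and
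\begin{equation}\label{inside}
G<1\quad\Longrightarrow\quad(x_2,\xi)\in\mathcal B\ \text{ and }\ W\le L^2 .
\end{equation}
This gives (i). On $\{G<1\}$ the first term of $G$ is $p^2$, and $\{p,p^2\}=0$, so
\[
\e\partial_tG+\{p,G\}=-W\Big(\nu\,\partial_{\xi_1}p-\frac1L-L\sigma\,W^{-1}\partial_{x_1}p\Big).
\]
Here $\nu\,\partial_{\xi_1}p=|\xi_1|/\rho+O(\e)$. By Lemma~\ref{modes},
\[
W^{-1}\partial_{x_1}p=\e\,e^{-t/(L\e)}\,e^{\nu x_1}\,\partial_1\bar u\cdot\xi ,
\]
and this is $O(\e)$ with all its derivatives in $(x,\xi)$, because $t\ge0$ and $\bar u$ has compact support. The factor multiplying $-W$ is thus at least $1/(2L)$, with bounded derivatives. Since $W^{1/2}$ and its derivatives in $x$ are bounded by $L$, property (ii) holds.

By~\eqref{inside}, a symbol in $S$ is exterior if it is supported in $\{\sigma\xi_1<1/L\}$ or in $\{\nu x_1<t/(L\e)-2\log L\}$. Since $L>2\log L$, both conclusions follow from Proposition~\ref{barrier}.
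\end{proof}

\section{Propagation of the Rossby component}\label{rossby}

\subsection{The rays}

\begin{Prop}\label{rays}
Let $\cK$ be a compact subset of $\{\rho>0\}$. The rays issued from $\cK$ are defined for all $t\in\R$, and there is a constant $C$ such that along all of them
\[
\rho\ge1/C,\qquad |x_2|\le C+|t\tau|,\qquad\tau^2|b(x_2)|\le C .
\]
\end{Prop}

\begin{proof}
The function $\tau$ is constant on each ray and bounded on $\cK$. Fix $R$ such that $(-R,R)^2$ contains the support of $\bar u$ and the projection of $\cK$, and such that $|b|\ge1$ for $|x_2|\ge R$. We argue for $t\ge0$, the other case being the same.

\smallskip
$\bullet$ \emph{The lower bound on $\rho$.} The zeros of $b$ are simple and finite in number. So for small $\delta<\min_\cK\rho$, both $b'$ and $1/b'$ are bounded in the zone $\{\rho\le\delta\}$. In this zone set $g=\rho^2/b'$, so that $\tau=\bar u\cdot\xi-\xi_1/g$. Since $g$ does not depend on $x_1$, we have $\{\xi_1/g,g\}=0$. Along a ray, therefore,
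\[
|\dot g|=|\{\bar u\cdot\xi,g\}|\le C\,\mathbf 1_{|x_1|\le R},\qquad
\dot x_1=-\frac1g+\bar u_1+\frac2{b'}(\bar u\cdot\xi-\tau)^2=-\frac1g+O(1).
\]
After decreasing $\delta$, we have $|\dot x_1|\ge1/(2|g|)$ in the zone. On any time interval spent there, $x_1$ is thus monotone, and
\[
\int\Big|\frac{\dot g}g\Big|\,dt\le2C\int|\dot x_1|\,\mathbf 1_{|x_1|\le R}\,dt\le4CR .
\]
Each visit to the zone starts with $\rho=\delta$, and $|g|$ is comparable to $\rho^2$. This bounds $\rho$ from below, uniformly in time.

\smallskip
$\bullet$ \emph{The bounds on $x_2$.} It is enough to consider a maximal time interval on which $|x_2|>R$. There $\bar u=0$, the frequency $\xi_1$ is constant, and $\tau=-b'\xi_1/\rho^2$. Hence $|\dot x_2|=2|\tau\xi_2|/\rho^2\le|\tau|$, which gives the first bound. At the start of the interval, $|\tau\xi_1|\le|b'(\pm R)|$. Throughout the interval, \eqref{hypb} gives $|\tau b|\le|bb'|\,|\xi_1|/\rho^2\le C|\xi_1|$. Together these give $\tau^2|b|\le C$.

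\smallskip
On a bounded time interval, the bounds just obtained imply $|\dot x|\le C$ and $|\dot\xi|\le C(1+|\xi|)$. The rays are therefore global.
\end{proof}

\subsection{Transport of the microsupport}

\begin{Prop}\label{transport}
Let $\varphi_0$ be microlocalized in a compact subset of $\{\rho>0\}$, and let $w$ solve~\eqref{syst} with $w(0)=\Op(m^R)\varphi_0$. Then $w(t)$ is microlocalized in $\mS w(t)=\Phi_t(\mS\varphi_0)$.
\end{Prop}

\begin{proof}
Let $\cK=\mS\varphi_0$. Choose a smooth function $G_0\ge0$ which vanishes exactly on $\cK$ and equals $1$ outside a compact subset of $\{\rho>0\}$. Set $G=G_0\circ\Phi_{-t}$, extended by $1$ to $\{\rho=0\}$. For $t\in[0,T]$, the set $\{G<1\}$ stays in a compact subset of $\{\rho>0\}$, near which we take $\kappa=1$. There $p=\e\tau$, so $G$ is a barrier with $r=0$.

By Proposition~\ref{barrier}, $\varphi(t)$ is microlocalized in $\Phi_t(\cK)$, and $w(t)=\Op(m^R)\varphi(t)+O(\e^\infty)$. The column $m^R$ has a left inverse for $\#$, so $w(t)$ and $\varphi(t)$ have the same microsupport. This proves $\mS w(t)\subset\Phi_t(\cK)$. The same argument, run backwards from time $t$ (replace $P$ and $\lambda$ by $-P$ and $-\lambda$), gives the opposite inclusion.
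\end{proof}

Applied to $v^R$, Propositions~\ref{rays} and~\ref{transport} give Point~(3) of Theorem~\ref{main} and the first half of Point~(1). The proof of Theorem~\ref{main} is complete.

\subsection{Escape in latitude}\label{escape}
We now prove Theorem~\ref{counter}. For $z\in\{\rho>0\}$, let $X(z)$ be the supremum of $|x_2|$ on the forward ray of $z$. It is finite by Proposition~\ref{rays}.

It suffices to find a compact set $\CC\subset\{\xi_1\ne0\}$ on which $X$ is unbounded. Indeed, we can then pick distinct points $z_k\in\CC$ with $X(z_k)\to\infty$, converging to a point which is not one of them. Let $\varphi_0=\sum2^{-k}\gamma_k$, where $\gamma_k$ is the normalized Gaussian wave packet of width $\sqrt\e$ centered at $z_k$. This function is microlocalized in $\CC$. Each $z_k$ is isolated in the sequence, so it belongs to $\mS\varphi_0$. By Proposition~\ref{transport}, the solution with data $\Op(m^R)\varphi_0$ has the required property.

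\subsubsection{An example without current}
Let $b=1+x_2^2$ and $\bar u=0$, and take
\[
\CC=\{x=(0,\alpha),\ \xi=(1,0):0\le\alpha\le1\}.
\]
On the ray with parameter $\alpha>0$ we have $\xi_1=1$ and $0<-\tau\le\alpha$. The point $(x_2,\xi_2)$ follows a planar Hamiltonian flow on the level curve
\[
\xi_2^2=f(x_2):=\frac{2x_2}{|\tau|}-1-(1+x_2^2)^2 .
\]
Given $Y>0$, we have $f(Y)>0$ for small $\alpha$. The function $f$ is strictly concave and tends to $-\infty$ at infinity. So it has exactly two zeros, both simple, one on each side of $Y$. The level curve is therefore a closed curve without equilibrium. The ray runs all around it and reaches $x_2>Y$. Hence $X$ is unbounded on $\CC$.

\subsubsection{An example on the betaplane}
Assuming $b'\ne0$ does not restore~(C). Let $b=x_2$, and choose $U,V\in C_c^\infty(\R)$ such that
\[
\begin{gathered}
U=0\text{ on }(-\infty,-1],\qquad U>0\text{ on }(-1,0],\qquad U(0)=1/3,\\
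V=0\text{ on }(-\infty,0],\qquad V'\ne0\text{ on }(0,1).
\end{gathered}
\]
Let $\psi=\chi(x_2)(x_2U(x_1)+V(x_1))$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and set $\bar u=(\partial_2\psi,-\partial_1\psi)$. This current vanishes for $x_1\le-1$, and it equals $(U,-x_2U'-V')$ near $x_2=0$.

In the region $x_1\le0$, the conditions $x_2=\xi_1=0$ are preserved by the flow. With $y=1/\xi_2>0$, the remaining equations are
\[
\dot x_1=U-y^2,\qquad\dot y=-U'y,
\]
and they conserve $J=y^3-3Uy$. Start from $x_1=0$ with $y$ slightly larger than $1$, so that $J>0$ is as small as we wish. Then $y^2>3U$ and $y^3\ge J$ along the ray, so $\dot x_1\le-\frac23J^{2/3}$. The ray thus enters $\{x_1<-1\}$, with $\xi_2=J^{-1/3}$.

Let $z_*$ be the point $x=0$, $\xi=(0,1)$. Since $\Phi_t$ is a homeomorphism, every neighborhood of $z_*$ contains points whose rays reach $\{x_1<-1\}$ with $0<\xi_1<1$ and $\xi_2$ arbitrarily large. From then on $\xi_1$ and $\rho$ are constant, and
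\[
\dot x_1=\frac{2\xi_1^2-\rho^2}{\rho^4}<0,\qquad(\dot x_2,\dot\xi_2)=\frac{2\xi_1}{\rho^4}\,(\xi_2,-x_2).
\]
Such a ray never returns to the current, and the uniform rotation of $(x_2,\xi_2)$ turns the large value of $\xi_2$ into a large value of $x_2$. So $X$ is unbounded on every neighborhood of $z_*$.

It remains to leave the set $\{\xi_1=0\}$. On the ray of $z_*$ we have $\tau=0$ and $\dot x_1(0)=-2/3$. At small negative times, therefore, $0<x_1<1$ and $\xi_2\ne0$. Suppose that $\xi_1$ vanishes at all these times. Then $\tau=0$ gives $\bar u_2=0$, hence $\dot x_2=0$ and $x_2=0$. But then $\bar u_2=-V'(x_1)\ne0$, a contradiction. So $\xi_1\ne0$ at $\Phi_{-t}(z_*)$ for some $t>0$, and we take for $\CC$ a small closed ball around this point. Theorem~\ref{counter} is proved.

\end{document}
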